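# Storage-Rate Tradeoff for Caching with Multiple Demands: Below the Factor of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server with $N$ files fills the caches of $K$ users, each of which can hold $M$ files, and every user then requests $L$ files. The requests are served either by the server (centralized delivery) or by device-to-device (D2D) multicast. Sengupta and Tandon showed that repeating the single-demand schemes is optimal within factors of 11 and 10 in these two models. For centralized delivery with $L=1$, the best known factor is 2.00884, or 2 for large libraries. We prove two new lower bounds. The first holds for all codes. It reduces the gap in both models to $\pi/2+o(1)$ when $M/L$, $KM/N$ and $N/M$ grow. Together with known converses, it gives a centralized gap of 1.9 whenever $N\ge KL$ or $M\ge18L$. For unrestricted parameters we obtain gaps of $17/8$ and $5/2$. The second bound holds for all linear codes, with arbitrary coded placement. It shows that, at each of their corner points, the repetition schemes are within a factor $1+L/M$ of the best linear code. In particular, they become optimal among linear codes as the library grows, for every $K$ and $L$.

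## I. Introduction

Storage at the network edge allows part of the traffic to be moved away from peak hours. A cache-aided network first fills the caches without knowing the demands. It later multicasts enough data for every user to recover its request. The basic question is how the worst-case delivery rate depends on the cache size.

Maddah-Ali and Niesen [2] introduced coded multicasting for centralized delivery with one demand per user. For $N\ge K$ their scheme is optimal under uncoded placement [8], [9]. When placement may be coded, the gap to the optimum was reduced from 12 to 4 [13], to 2.315 [5], and to 2.00884 by Yu, Maddah-Ali and Avestimehr [4], who also obtained the factor 2 for $N\ge K(K+1)/2$. When caches hold a small fraction of a large library and users are numerous, the achievable rate is about $N/M$, while these converses give at most about $N/(2M)$.

Ji, Caire and Molisch [3] gave the corresponding scheme for D2D-assisted delivery, and Yapar et al. [7] proved a gap of 4 for $L=1$. Sengupta and Tandon [1] treated $L$ demands per user in both models. They showed that $L$ repetitions of the single-demand schemes are within a factor 11 of the optimum for centralized delivery and 10 for D2D-assisted delivery.

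**Main Contributions:**

- We prove a lower bound for arbitrary codes that replaces $LN/(2M)$ by $(2/\pi)LN/M$ in the regime described above. It is new even for $L=1$.
- We reduce the factors 11 and 10 to $17/8$ and $5/2$ for all parameters, and to $\pi/2$ asymptotically. The centralized factor is at most 1.9 whenever $N\ge KL$ or $M\ge 18L$.
- For linear codes, we determine the optimal rate at every cache size $M=Nt/K$ with integer $t$, as $N\to\infty$. This holds for all $K$ and $L$ and in both models, with an explicit error term for finite $N$.

The exact tradeoff for nonlinear codes is not determined here.

**Notation:** We write $[a:b]=\{a,\dots,b\}$, $Y_{[a:b]}=(Y_a,\dots,Y_b)$, which is empty if $a>b$, and $(x)^+=\max\{x,0\}$. Throughout,
$$n=\frac NL,\qquad m=\frac ML,\qquad p=\frac MN,\qquad t=\frac{KM}{N},\qquad \nu=\min\{K,n\}.$$
None of these needs to be an integer.

## II. System Model and Preliminary Results

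### A. System Model

The library $F=F_{[1:N]}$ consists of independent uniform files of $B$ bits.

**Definition 1 (Cache Storage).** User $k\in[1:K]$ stores a function $Z_k$ of $F$ with at most $MB$ bits. We take $M\in[0,N]$ for centralized delivery and $M\in[N/K,N]$ for D2D-assisted delivery.

**Definition 2 (File Delivery and Decoding).** User $k$ requests a set $\mathbf d_k$ of $L\le N$ files. For each demand $\mathbf D=(\mathbf d_1,\dots,\mathbf d_K)$, a message $X_{\mathbf D}$ of at most $RB$ bits is multicast. In centralized delivery it is any function of $F$. In D2D-assisted delivery it consists of parts $X^1_{\mathbf D},\dots,X^K_{\mathbf D}$, where $X^k_{\mathbf D}$ is a function of $Z_k$. User $k$ decodes its files from $(X_{\mathbf D},Z_k)$.

**Definition 3 (Storage-Rate Tradeoff).** $R^*_{\mathsf{cen},L}(M)$ and $R^*_{\mathsf{d2d},L}(M)$ are the infima of the rates $R$ for which the worst-case error probability can be made arbitrarily small. A code is *linear* if the files are vectors of $B$ symbols over a finite field and all caching and delivery maps are linear. Sizes are then counted in symbols. The infima over linear codes are $R^{\rm lin}_{\mathsf{cen},L}(M)$ and $R^{\rm lin}_{\mathsf{d2d},L}(M)$.

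The server can imitate the devices, so $R^*_{\mathsf{d2d},L}\ge R^*_{\mathsf{cen},L}$.

In the entropy arguments we take a sequence of codes with vanishing error probability and divide all entropies by $B$. We then pass to a subsequence along which the finitely many joint entropies converge. The limits satisfy the Shannon inequalities, and by Fano's inequality decoding is exact in the limit.

### B. Preliminary Results

**Lemma 1 ([1, Lemmas 1 and 2], based on [2], [3]).** *At $M=Nt/K$ with integer $t$, linear codes achieve the rates*
$$\min\Big\{\frac{L(K-t)}{t+1},\,N-M\Big\}\ \ \text{(centralized, } t\ge0),\qquad \min\Big\{\frac{L(K-t)}{t},\,N\Big\}\ \ \text{(D2D, } t\ge1).$$

Let $R_{\mathsf{cen},L}(M)$ and $R_{\mathsf{d2d},L}(M)$ be the lower convex envelopes of these points, which are achieved by memory sharing. Interpolation between consecutive integers $b\ge1$ and $b\mp1$ gives
$$\frac{R_{\mathsf{cen},L}}L\le\lambda_b(t):=\frac{(K+1)(2b-t)}{b(b+1)}-1\le\frac1p-1,\qquad t\in[b-1,b],\ b\le K,\tag{1}$$
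$$\frac{R_{\mathsf{d2d},L}}L+1\le\frac{K(2b+1-t)}{b(b+1)}\le\frac1p\Big(1+\frac1{4b(b+1)}\Big),\qquad t\in[b,b+1],\ b<K.\tag{2}$$

We also use two earlier converses. The first is essentially [4, Theorem 2], which was extended to $L$ demands in [6, Theorem 2]. Our version allows a partial last demand when $n$ is not an integer and includes a D2D refinement, so we prove it in Appendix B.

**Lemma 2.** *Let $g$ be a maximum of affine functions on $[0,n]$ such that $g(0)\le\nu$ and*
$$g\Big(\frac{n-k}s\Big)\le\frac{s-1}2+\frac{k(k+1)}{2s}\qquad\text{for all integers }0\le k<s\le\lceil\nu\rceil.\tag{3}$$
*Then $R^*_{\mathsf{cen},L}(M)\ge Lg(m)$ and $(1-1/K)R^*_{\mathsf{d2d},L}(M)\ge Lg(m)$.*

For example, $g(m)=1-m/n=1-p$ satisfies the hypotheses.

**Lemma 3 ([4, Theorem 4]).** *Consider centralized delivery with $N'$ files, $K'$ users, single demands and cache size $m$. Let $\max\{1,K'-N'+1\}\le j\le K'-1$, $\alpha=\lfloor(N'-1)/(K'-j)\rfloor$ and $\beta=N'-\alpha(K'-j)$. Then the optimal rate is at least*
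$$\frac{2K'-j+1}{j+1}-\begin{cases}\dfrac{K'(K'+1)}{j(j+1)}\cdot\dfrac m{N'}&\text{if }\beta+\alpha\dfrac{K'-2j-1}2\le0,\\[3mm]\dfrac{2K'(K'-j)}{j(j+1)}\cdot\dfrac m{N'-\beta}&\text{otherwise.}\end{cases}$$

Group the files into $N'=\lfloor n\rfloor$ sets of size $L$ and fix the remaining files to suitable constants. This shows that Lemma 3 also bounds $R^*_{\mathsf{cen},L}(M)/L$ from below, for any $K'\le K$.

## III. Main Results and Discussion

### A. Centralized Content Delivery

Our first result is a lower bound for arbitrary codes. As in [1], it depends on a number $s$ of caches and a number $\ell$ of transmissions.

**Theorem 1.** *For all integers $s\in[1:K]$ and $\ell\ge N/(Ls)$,*
$$\Big(1+\frac{sM}N\Big)\Big(1+\frac{s\ell}N\,R^*_{\mathsf{cen},L}(M)\Big)\ge\frac2\pi\,(s+1).\tag{4}$$
*In particular,*
$$\big(R^*_{\mathsf{cen},L}(M)+L\big)\Big(M+L\Big\lceil\frac N{KL}\Big\rceil\Big)\ge\frac2\pi\,NL.\tag{5}$$

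The proof is in Appendix A. If $KL$ divides $N$ and $t$ is an integer, the repetition scheme makes the left side of (4) equal to $s+1$ for $s=K$ and $\ell=N/(KL)$. In this case the bound is off only by the constant $2/\pi$.

The next theorem gives the resulting approximations of the tradeoff.

**Theorem 2.** *The centralized repetition scheme satisfies the following.*

*(a) For all $N,K,L,M$, we have $R_{\mathsf{cen},L}\le\frac{17}8R^*_{\mathsf{cen},L}$.*

*(b) If $N\ge KL$ or $M\ge18L$, then $R_{\mathsf{cen},L}\le1.9\,R^*_{\mathsf{cen},L}$.*

*(c) For $M>0$,*
$$\frac{R_{\mathsf{cen},L}+L}{R^*_{\mathsf{cen},L}+L}\le\frac\pi2\Big(1+\frac LM+\frac N{KM}\Big).$$
*Hence $R_{\mathsf{cen},L}/R^*_{\mathsf{cen},L}\le\pi/2+o(1)$ as $M/L$, $KM/N$ and $N/M$ tend to infinity.*

The proof is in Appendix C. For linear codes, the remaining constant can be removed.

**Theorem 3.** *For all $N,K,L,M$ and every finite field,*
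$$R^{\rm lin}_{\mathsf{cen},L}(M)\ge\frac{L(K-t)}{t+1+(K-1)L/N}.$$

The proof is in Appendix D. Caches may combine different files in any linear way, and transmissions may involve files that nobody requested. Comparison with Lemma 1 gives the following.

**Corollary 1.** *For every integer $t\in[0:K]$ and $M=Nt/K$,*
$$R_{\mathsf{cen},L}\le\Big(1+\frac{(K-1)L}{N+KM}\Big)R^{\rm lin}_{\mathsf{cen},L},\qquad\text{and}\qquad\lim_{N\to\infty}R^{\rm lin}_{\mathsf{cen},L}\Big(\frac{Nt}K\Big)=\frac{L(K-t)}{t+1}.$$

For any $M>0$, Theorem 3 and (1) bound the gap to the best linear code by $1+L/M+N/(KM)$.

### B. D2D-Assisted Content Delivery

Both results have counterparts for delivery by the devices.

**Theorem 4.** *For all $N,K,L$ and $M\in[N/K,N]$, we have $R_{\mathsf{d2d},L}\le\frac52R^*_{\mathsf{d2d},L}$, and*
$$\frac{R_{\mathsf{d2d},L}+L}{R^*_{\mathsf{d2d},L}+L}\le\frac\pi2\Big(1+\frac N{4KM}\Big)\Big(1+\frac LM+\frac N{KM}\Big).\tag{6}$$
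*Hence the gap is at most $\pi/2+o(1)$ in the limit of Theorem 2(c).*

The proof is in Appendix E.

**Theorem 5.** *For all $N,K,L$, all $M\in[N/K,N]$ and every finite field,*
$$R^{\rm lin}_{\mathsf{d2d},L}(M)\ge\frac{L(K-t)}{t+(K-1)L/N}.$$

This is proved together with Theorem 3 in Appendix D.

**Corollary 2.** *For every integer $t\in[1:K]$ and $M=Nt/K$,*
$$R_{\mathsf{d2d},L}\le\Big(1+\frac LM\Big)R^{\rm lin}_{\mathsf{d2d},L},\qquad\text{and}\qquad\lim_{N\to\infty}R^{\rm lin}_{\mathsf{d2d},L}\Big(\frac{Nt}K\Big)=\frac{L(K-t)}t.$$

## IV. Case Studies

Take $K=400$, $N=400L$ and $M=19L$. The centralized repetition scheme has rate $19.05L$. Lemma 2 gives a lower bound of about $10.03L$, and Theorem 1 raises it to $11.76L$. By Theorem 3, every linear code needs at least $18.14L$. We next describe where the two gains come from.

### A. Arbitrary Codes: Intuition Behind Proof of Theorem 1

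Let $L=1$ and $N=K$, and let transmission $X_i$ serve the demand in which user $k$ requests file $i+k$ modulo $N$. Caches and transmissions then play symmetric roles. Moreover, $i$ consecutive transmissions and $j$ consecutive caches serve requests for only $i+j-1$ files.

Consider the uncertainty about the library that remains given such a window. After smoothing and rescaling it becomes a function $f(x,y)$ with $f(0,0)=1$. Its initial slopes correspond to the rate and the cache size. Decodability gives $f_{xy}\ge f$ on both axes, and this on a single axis is what produces the familiar factor 2.

The new ingredient is that shift invariance makes $f$ convex in each variable throughout the quadrant. This couples the two axes and forces $-f_x(0,0)-f_y(0,0)\ge2\sqrt{2/\pi}$.

**Remark 1.** These properties alone cannot give a better constant. They all hold, with equality in the conclusion, for
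$$f(x,y)=\sqrt{2/\pi}\int_0^\infty(\sigma-x)^+(\sigma-y)^+e^{-\sigma^2/2}\,d\sigma.$$

### B. Linear Codes: Intuition Behind Proof of Theorems 3 and 5

Let $Y_k$ be what user $k$ has stored or requested. With uncoded placement, one can sort the symbols by the number $\mu$ of sets $Y_k$ that contain them. A symbol of multiplicity $\mu$ can be multicast with a gain of at most $\mu$.

With coded placement there are no distinguished symbols. However, the subspace $U$ that maximizes $\sum_k\dim(U\cap Y_k)-\mu\dim U$ plays the role of the symbols of multiplicity at least $\mu$.

We draw the demands independently and show that the average multiplicity of requested data is at most $t+1+(K-1)L/N$. The three terms correspond to the users who cache the data, the user who requests it, and the other users who happen to request it. In D2D-assisted delivery one of these users must be the sender, which removes the term 1.

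## V. Comparisons with Related Results

| Setting | Earlier gap | This paper |
|---|---|---|
| Centralized, all parameters | 11 [1] | $17/8$ |
| Centralized, $N\ge KL$ or $M\ge18L$ | 11 [1]; for $L=1$, 2.00884, or 2 if $N\ge K(K+1)/2$ [4] | $1.9$ |
| D2D, all parameters | 10 [1]; 4 for $L=1$ [7] | $5/2$ |
| Both models, $M/L,\ KM/N,\ N/M\to\infty$ | as above | $\pi/2$ |
| Both models, linear codes, integer $t$ | as above | $1+L/M$ |

The constants $17/8$ and $5/2$ come from a sharper evaluation of an essentially known converse, Lemma 2. The constants below 2 require Theorems 1, 3 and 5. For $L=1$, $K>N$ and $M<18$, we do not improve the uniform constant 2.00884, which [4] proves for the scheme of [9].

The use of several demand vectors and of Han's inequality follows [1]. The argument that introduces caches one at a time is from [4], [5]. Shifted demand vectors also occur in [1], [2], [4]. The filtration in Appendix D is the classical Harder–Narasimhan filtration [12], applied to a family of subspaces.

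For large libraries, [4] proves that the scheme of [2] is optimal among all codes when $K\le5$, and for larger $K$ when $t$ is at least about $K/2$. Corollary 1 covers every $K$ and every integer $t$, but only linear codes. The earlier converses specific to linear codes that we know of concern $N=K=3$ [10], [11]. The exact D2D result of [7] assumes uncoded placement and one-shot delivery, and Corollary 2 needs neither assumption.

## VI. Conclusion

The factor 2 can be beaten for arbitrary codes, for any number of demands and in both delivery models. Among linear codes, the repetition schemes are asymptotically optimal at all their corner points. The main open question is whether Theorems 3 and 5 hold for nonlinear codes. Their proof relies on intersections of subspaces, which have no counterpart for general random variables.

## Appendix A: Proof of Theorem 1

Let $R$ be an achievable rate, and put $u=sM/N$ and $v=s\ell R/N$. We show that $(1+u)(1+v)\ge\frac2\pi(s+1)$.

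**Step 1 (Cyclic demands).** Split the library into $s$ blocks $W_1,\dots,W_s$, each with at most $L\ell$ files. Empty blocks are allowed. Use the first $s$ users, and read all indices modulo $s$. Let $X_i$ consist of $\ell$ transmissions from which each user $k$ decodes $W_{i+k}$. Requests are padded to $L$ files where necessary.

Measure entropy in units of $NB/s$. Let $H$ denote entropy averaged over the $s^2$ shifts
$$X_i\to X_{i+\alpha},\qquad Z_k\to Z_{k+\beta},\qquad W_a\to W_{a+\alpha+\beta}.$$
Then $H$ is invariant under these shifts and satisfies the Shannon inequalities. Moreover,
$$H(F)=s,\quad H(W_a)=1,\quad H(Z_k)\le u,\quad H(X_i)\le v,\quad H(W_{i+k}|X_i,Z_k)=0.$$

Set $h(0,0)=s+1$. For all other integers $i,j\ge0$, set
$$h(i,j)=H\big(F\,\big|\,X_{[1:i]},Z_{[1:j]},W_{[2:i+j]}\big).$$
This vanishes for $i+j>s$. Put $a(i,j)=h(i,j)-h(i+1,j)$. Then
$$a(0,0)=1+H(X_1)\le1+v.\tag{7}$$
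For $(i,j)\ne(0,0)$, the shift $(\alpha,\beta)=(-i,0)$ gives
$$a(i,j)=H\big(X_1,W_{j+1}\,\big|\,X_{[1-i:0]},Z_{[1:j]},W_{[2-i:j]}\big).$$
This is nonincreasing in $i$, and also $a(1,0)\le H(X_1,W_1)\le a(0,0)$. Hence $h$ is convex in $i$.

Next we claim that
$$a(0,j)-a(0,j+1)\ge\frac{h(0,j)}{s+1}\qquad(j\ge0).\tag{8}$$
User $j+1$ decodes $W_{j+2}$ from $X_1$, so $a(0,j+1)=H(X_1|Z_{[1:j+1]},W_{[2:j+1]})$. For $j=0$, the left side of (8) is therefore at least 1, as required.

For $j\ge1$, put $\omega_j=H(W_{j+1}|Z_{[1:j]},W_{[2:j]})$. Then
$$a(0,j)=\omega_j+H\big(X_1\,\big|\,Z_{[1:j]},W_{[2:j+1]}\big)\ge\omega_j+a(0,j+1).$$
By the chain rule and the shifts $(-c,0)$,
$$h(0,j)=\sum_{c=0}^{s-1}H\big(W_{j+1+c}\,\big|\,Z_{[1:j]},W_{[2:j+c]}\big)=\sum_{c=0}^{s-1}H\big(W_{j+1}\,\big|\,Z_{[1:j]},W_{[2-c:j]}\big)\le s\,\omega_j.$$
This proves (8).

The construction is symmetric in $X$ and $Z$. So $h$ is also convex in $j$, and (7) and (8) hold with the two arguments of $h$ exchanged and $u$ in place of $v$.

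**Step 2 (Smoothing).** Choose $\kappa_1,\kappa_2>0$ with $\kappa_1\kappa_2=s+1$ and $\kappa_1(1+v)=\kappa_2(1+u)$. For $x,y\ge0$, let $I$ and $J$ be independent Poisson variables with means $\kappa_1x$ and $\kappa_2y$. Define
$$f(x,y)=\frac{\mathbb E\,h(I,J)}{s+1}.$$
This is a polynomial times $e^{-\kappa_1x-\kappa_2y}$. Differentiating in $x$ replaces $h$ by $\kappa_1$ times its forward difference in $i$, and similarly for $y$. Step 1 therefore gives
$$f(0,0)=1,\qquad f_{xx}\ge0,\qquad f_{yy}\ge0,\qquad f_{xy}\ge f\ \text{ on both axes},$$
$$-f_x(0,0)-f_y(0,0)\le2\sqrt{\frac{(1+u)(1+v)}{s+1}}.\tag{9}$$

**Step 3 (Integration along the diagonal).** Let $\phi(\tau)=f(\tau,\tau)$. Convexity in $x$ gives
$$f_x(\tau,\tau)\ge f_x(0,\tau)\qquad\text{and}\qquad f(0,\sigma)\ge\phi(\sigma)-\sigma f_x(\sigma,\sigma).$$
Since $f_{xy}(0,\sigma)\ge f(0,\sigma)$, it follows that
$$f_x(\tau,\tau)\ge f_x(0,0)+\int_0^\tau\big(\phi(\sigma)-\sigma f_x(\sigma,\sigma)\big)d\sigma.$$
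Adding the same inequality for $f_y$ yields
$$\phi'(\tau)\ge\phi'(0)+\int_0^\tau\big(2\phi(\sigma)-\sigma\phi'(\sigma)\big)d\sigma.\tag{10}$$

Let $J_k(\tau)=\int_0^\infty z^ke^{-\tau z-z^2/2}dz$. These are, up to sign, the derivatives of the Gaussian Mills ratio. They satisfy
$$J_k'=-J_{k+1},\qquad J_4=3J_2-\tau J_3,\qquad J_2(0)=\sqrt{\pi/2},\qquad J_3(0)=2.$$
Multiply (10) by $J_3\ge0$ and integrate over $[0,\infty)$. After integration by parts, the left side is $-J_3(0)+\int J_4\phi$. The right side is
$$\phi'(0)J_2(0)+\int J_2\,(2\phi-\tau\phi')=\phi'(0)J_2(0)+\int(3J_2-\tau J_3)\,\phi.$$
The two integrals cancel, so $-\phi'(0)\ge J_3(0)/J_2(0)=2\sqrt{2/\pi}$. With (9), this proves (4).

For (5), take $\ell=\lceil n/K\rceil$, $\sigma=n/\ell\le K$ and $s=\lceil\sigma\rceil$. Then $R/L=(\sigma/s)v$. Also,
$$\frac{s(sp+1)}{s+1}=(s-1)p+\frac{s+p}{s+1}\le\sigma p+1.$$
Hence
$$\frac RL+1\ge\frac\sigma s(1+v)\ge\frac2\pi\cdot\frac\sigma{\sigma p+1}=\frac2\pi\cdot\frac N{M+L\ell}.\qquad\blacksquare$$

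## Appendix B: Proof of Lemma 2

It suffices to treat an affine function $g(m)=A-\sigma m$. Condition (3) with $s=1$ says that $g(n)\le0$, so there is nothing to prove if $A\le0$.

Otherwise, put $s=\lceil A\rceil$ and $\alpha=A-s+1$. Let $c_l=l$ for $l<s$, let $c_s=\alpha s$, and let $S_k=\sum_{l>k}c_l$. Condition (3) for this $s$ reads
$$S_k\le\sigma(n-k),\qquad k\in[0:s-1].\tag{11}$$

Cover the library by $L$-sets $B_1,\dots,B_{\lceil n\rceil}$. Take them disjoint, except that the last meets the first when $n$ is not an integer. Let the users request $B_1,\dots,B_{\lceil\nu\rceil}$, each set at least once.

Starting from any user, we can list $\lceil\nu\rceil$ users so that the $l$-th requests a set $G_l$ of $\min\{L,N-(l-1)L\}$ files not requested by its predecessors. If the overlapping set $B_{\lceil n\rceil}$ occurs, list it last, unless the starting user requests it. In that case list $B_1$ last.

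Choose the starting user uniformly, and relabel users and files by independent uniform permutations. Let $H$ denote the averaged entropy in units of $LB$. Write $Z_l$ for the cache of the $l$-th listed user and $X$ for the transmission.

For centralized delivery, $H(X|Z_1)\le R/L$. For D2D-assisted delivery, $H(X|Z_1)\le(1-1/K)R/L$, because the starting user is uniform given the demand and knows its own transmission. It remains to show that $H(X|Z_1)\ge g(m)$.

Define
$$e_l=\frac{H(Z_{[1:l]}|G_{[1:l-1]})}l,\qquad y_l=\frac{I(G_l;Z_{[1:l]}|G_{[1:l-1]})}{l\,H(G_l)}.$$
We have $H(G_l)=1$ for $l<s$, and $H(G_s)\ge\alpha$. Decoding the sets $G_l$ in turn gives
$$H(X|Z_1)\ge\sum_{l=1}^sH(G_l|Z_{[1:l]},G_{[1:l-1]})\ge A-\sum_{l=1}^sc_ly_l.$$
Han's inequality [14, Theorem 17.6.1], applied to the remaining files and to the caches respectively, gives
$$y_l\le\frac{e_l}{n-l+1},\qquad\text{and}\qquad y_l\le e_l-e_{l+1}\quad(l<s).$$

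Let $T_l=\sum_{i\ge l}c_iy_i$ and $C_l=S_{l-1}/(n-l+1)$. By (11), $C_l\le\sigma$. Clearly $T_s\le C_se_s$. For $\sigma\le l<s$, backward induction and $C_{l+1}\le l$ give
$$T_l\le ly_l+C_{l+1}(e_l-y_l)\le\Big(C_{l+1}+\frac{l-C_{l+1}}{n-l+1}\Big)e_l=C_le_l.$$
For the remaining $l<\min\{\sigma,s\}$, the induction continues with $T_l\le\sigma y_l+\sigma e_{l+1}\le\sigma e_l$. Thus $T_1\le\sigma e_1\le\sigma m$. $\blacksquare$

## Appendix C: Proof of Theorem 2

Write $\rho=R_{\mathsf{cen},L}/L$ and $r=R^*_{\mathsf{cen},L}/L$. Part (c) follows from (1) and (5). In the stated limit (5) also gives $r\to\infty$, so the additive terms are negligible.

### Part (a)

We apply Lemma 2 to $g=\frac8{17}\rho$, which satisfies $g(0)\le\nu$. Fix $m=(n-k)/s$. We first show that
$$\rho(m)\le\frac{(4s+k)^2}{16s}-1+\frac k{2s}.\tag{12}$$
Put $m_0=2n/(n+1)\ge1$.

If $m\ge m_0$, then $n\ge s$. By (1), $\rho\le s-1+k/m\le s-1+k/2+k/(2n)$, which implies (12).

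If $m\le m_0$, use convexity between $\rho(0)\le n$ and $\rho(m_0)\le(n-1)/2$. With $y=n+1$, this gives
$$\rho\le n-\frac{(n+1)^2}{4n}\,m=\frac{y(4s+k-y)}{4s}-1+\frac{k(1+1/n)}{4s},$$
which also implies (12).

Let $d=s-4k$. Subtracting the right side of (12) from $\frac{17}{16}\big(s-1+k(k+1)/s\big)$ leaves $(d^2-d+5k)/(16s)$. This is nonnegative because $d$ is an integer, so (3) holds.

### Part (b)

**Case 1 ($n\ge K$ and $t\le18$).** Choose $b\le\min\{18,K\}$ with $t\in[b-1,b]$, and put
$$c=\frac{2b+1/b}{b+1}\in[1,1.9].$$
We apply Lemma 2 to $g(m)=\lambda_b(Km/n)/c$. We have $\lambda_b(0)\le K$, and $\lambda_b(K)\le0$ gives (3) for $s=1$.

Let $s\ge2$. At $m=(n-k)/s$, the argument of $\lambda_b$ is at least $(K-k)/s$. Therefore
$$(b+1)\lambda_b\le\frac{(K+1)(2bs+k-K)}{bs}-(b+1)\le b(s-1)+k+\frac{(k+1)^2}{4bs}.$$
For (3), this must be at most $\big(b+\frac1{2b}\big)\big(s-1+\frac{k(k+1)}s\big)$. That is clear for $k=0$. For $k\ge1$ it follows from
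$$\frac{(k+1)^2}{4bs}\le\frac{k(k+1)}{2bs},\qquad k\le\frac{s-1}{2b}+\frac{bk^2}{s-1}\le\frac{s-1}{2b}+\frac{bk(k+1)}s.$$
Hence $\rho\le cr$.

In all remaining cases, either $n\ge K$ and $t>18$, or $n<K$ and $m\ge18$. In particular, $\nu p\ge18$.

**Case 2 ($p\le1/7$).** We need $1.9(r+1)-(\rho+1)\ge0.9$.

Suppose $n\ge K$. Then (5) gives $r+1\ge\frac2\pi\frac K{t+2}$, so $1.9(r+1)\ge1.149K/(t+1)$. Also, (1) with $b\ge19$ gives $\rho+1\le1.001(K+1)/(t+1)$. Since $K\ge7t$, the difference is at least $(1.036t-1.001)/(t+1)\ge0.9$.

Suppose $n<K$. Then (5) gives $r+1\ge\frac2\pi\cdot\frac{18}{19p}$, and (1) gives $\rho+1\le1/p$. The difference is at least $0.145/p\ge0.9$.

**Case 3 ($p\ge1/7$).** By (1), it suffices to show that $r\ge(1-p)/(1.9p)$. For $p\ge10/19$ this follows from $r\ge1-p$. For smaller $p$ we use Lemma 3 with $N'=\lfloor n\rfloor$, noting that $n\ge\nu\ge18/p$.

The choice $K'=4$, $j=2$ falls under the first case of Lemma 3. It gives
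$$r\ge\frac73-\frac{10}3\cdot\frac p{1-p/18}.\tag{13}$$

For $p\le7/25$, put $\alpha_0=\lceil3n/(2\nu)\rceil\le5n/(2\nu)$ and $f=\lfloor(N'-1)/\alpha_0\rfloor$. Then
$$\alpha_0f\ge N'-\alpha_0\ge n\Big(1-\frac7{2\nu}\Big),\qquad\frac{2\nu-7}5\le f<\frac{2\nu}3.$$
For $x\in\{2,3\}$, take $j=\lceil f/x\rceil$ and $K'=f+j\le\lceil\nu\rceil\le K$. Since $f\ge j+1$ and $\beta\ge1$, the second case of Lemma 3 applies, with $N'-\beta\ge\alpha_0f$. Using $f/j\le x$ and $j+1\le(f+2x-1)/x$, we obtain
$$r\ge1+\frac{2xf}{f+2x-1}\Big(1-\frac{(1+x)p}{1-7p/36}\Big)\tag{14}$$
whenever the last factor is nonnegative.

We have $f\ge42$ for $p\le1/6$, and $f\ge25$ for $p\le7/25$. On each interval below, the lower bound is concave in $p$ and the target $(1-p)/(1.9p)$ is convex. It is therefore enough to compare them at the endpoints.

| Interval for $p$ | Lower bound | Its endpoint values (rounded down) | Target (rounded up) |
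|---|---|---|---|
| $[1/7,\,1/6]$ | (14), $x=3$, coefficient $5.36$ | $3.20,\ 2.66$ | $3.16,\ 2.64$ |
| $[1/6,\,7/25]$ | (14), $x=2$, coefficient $3.57$ | $2.72,\ 1.39$ | $2.64,\ 1.36$ |
| $[7/25,\,10/19]$ | (13) | $1.38,\ 0.52$ | $1.36,\ 0.48$ |

This completes the proof. $\blacksquare$

## Appendix D: Proof of Theorems 3 and 5

Let $\eta=0$ for centralized delivery and $\eta=1$ for D2D-assisted delivery. Fix a linear code of rate $R$ with error probability below $1/2$. We show that $R\ge L(K-t)/\tau$, where
$$\tau=t+1-\eta+(K-1)L/N.$$

Let $E$ be the space of linear forms on the library, and divide all dimensions by $B$. Identify files, caches and transmissions with the subspaces of $E$ spanned by their symbols. A form outside $X_{\mathbf D}+Z_k$ is uniformly distributed given what user $k$ observes. Hence $F_a\subseteq X_{\mathbf D}+Z_k$ for every $a\in\mathbf d_k$.

The claimed bound decreases in $M$. By rounding $MB$ down and enlarging the caches, we may assume that $\dim Z_k=M$ for all $k$.

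**Step 1 (The filtration).** For a family $Y=(Y_1,\dots,Y_K)$ of subspaces of $E$ and $\mu\ge0$, define
$$f_{Y,\mu}(U)=\sum_k\dim(U\cap Y_k)-\mu\dim U,\qquad\psi_Y(\mu)=\max_{U\subseteq E}f_{Y,\mu}(U).$$
The function $f=f_{Y,\mu}$ is supermodular, meaning that $f(U)+f(V)\le f(U+V)+f(U\cap V)$. Let $U_\mu(Y)$ be a maximizer of largest dimension. We claim that
$$\mu'\le\mu\ \text{ and }\ Y_k\subseteq Y_k'\ \text{ for all }k\quad\Longrightarrow\quad U_\mu(Y)\subseteq U_{\mu'}(Y').\tag{15}$$
Put $f'=f_{Y',\mu'}$, $U=U_\mu(Y)$ and $V=U_{\mu'}(Y')$. The difference $f'-f$ is nondecreasing under inclusion, so
$$f'(U+V)-f'(V)\ge f(U+V)-f(V)\ge f(U)-f(U\cap V)\ge0.$$
Thus $U+V$ also maximizes $f'$, which forces $U\subseteq V$. In particular, $U_\mu(Y)$ is unique.

The function $\psi_Y$ is piecewise linear and vanishes for $\mu\ge K$. Its derivative is $-\dim U_\mu(Y)$ outside finitely many points. Therefore
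$$\int_0^\infty\dim U_\mu(Y)\,d\mu=\psi_Y(0)=\sum_k\dim Y_k.\tag{16}$$

**Step 2 (A bound for one demand).** For each user $k$, choose subspaces $W_{k,a}\subseteq F_a$, independently of the demand, such that
$$E=Z_k\oplus W_{k,1}\oplus\dots\oplus W_{k,N}.$$
Given a demand, write $X$ for its transmission and put $Y_k=Z_k\oplus\bigoplus_{a\in\mathbf d_k}W_{k,a}$. Then $Z_k\subseteq Y_k\subseteq X+Z_k$. Write $U_\mu=U_\mu(Y)$ and $f_\mu=f_{Y,\mu}$, and define
$$Q=\sum_k(\dim Y_k-\dim Z_k),\qquad\Delta(\mu)=\sum_k\big[\dim(U_\mu\cap Y_k)-\dim(U_\mu\cap Z_k)\big]\in[0,Q],$$
$$x(\mu)=\dim(X+U_\mu)-\dim U_\mu,\qquad\varphi(\mu)=f_\mu(U_\mu)-f_\mu(X+U_\mu).$$
By (15), $x$ is nondecreasing. Its values lie in $[0,R]$.

Let $\theta<\mu$. Apply supermodularity to $X+U_\mu$ and $U_\theta\supseteq U_\mu$, and use the fact that $U_\mu$ maximizes $f_\mu$. This gives
$$f_\mu(X+U_\mu)+f_\mu(U_\theta)\le f_\mu(X+U_\theta)+f_\mu(U_\mu),$$
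which is the same as $\varphi(\mu)\ge\varphi(\theta)+(\mu-\theta)x(\theta)$. Since $\varphi(0)=0$, summing over fine partitions yields
$$\varphi(\mu)\ge\int_0^\mu x(\theta)\,d\theta.\tag{17}$$

Let a bar denote the image in $E/U_\mu$. Then $\varphi(\mu)=\mu x(\mu)-\sum_k\dim(\bar X\cap\bar Y_k)$. From $\bar Z_k\subseteq\bar Y_k\subseteq\bar X+\bar Z_k$ we get
$$\sum_k\dim(\bar X\cap\bar Y_k)=\sum_k\big[\dim\bar Y_k-\dim\bar Z_k+\dim(\bar X\cap\bar Z_k)\big]\ge Q-\Delta(\mu)+\eta\,x(\mu).$$
For the last term, note that in D2D-assisted delivery $\bar X$ is the sum of the subspaces $\bar X^k\subseteq\bar X\cap\bar Z_k$.

Combining this with (17) gives, for almost every $\mu>\eta$,
$$\frac{Q-\Delta(\mu)}{(\mu-\eta)^2}\le\frac{x(\mu)}{\mu-\eta}-\frac{\int_\eta^\mu x}{(\mu-\eta)^2}=\frac d{d\mu}\left(\frac{\int_\eta^\mu x}{\mu-\eta}\right).$$
The quantity being differentiated lies in $[0,R]$. Hence
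$$R\ge\int_\eta^\infty\frac{Q-\Delta(\mu)}{\max\{\mu-\eta,\tau\}^2}\,d\mu\ge\frac{2Q}\tau-\frac1{\tau^2}\int_\eta^\infty\Delta(\mu)\,d\mu.\tag{18}$$

**Step 3 (Averaging over demands).** Let $\mathbf d_1,\dots,\mathbf d_K$ be independent uniform $L$-sets. Then
$$\mathbb E\dim Y_k=M+L(1-p),\qquad\mathbb EQ=L(K-t).$$
By (18), it suffices to prove that
$$\mathbb E\int_\eta^\infty\Delta(\mu)\,d\mu\le\tau L(K-t).\tag{19}$$

Let $V^k_\mu$ be the maximizer from Step 1 for the family obtained from $Y$ by replacing $Y_k$ with $E$. It does not depend on $\mathbf d_k$. By (15), it contains both $U_\mu(Y)$ and $U_\mu(Z)$, where $Z=(Z_1,\dots,Z_K)$.

Let a tilde denote the image in $E/Z_k=\bigoplus_a\tilde W_{k,a}$. The $k$-th term of $\Delta(\mu)$ is at most
$$\dim(V^k_\mu\cap Y_k)-\dim(V^k_\mu\cap Z_k)=\dim\Big(\tilde V^k_\mu\cap\bigoplus_{a\in\mathbf d_k}\tilde W_{k,a}\Big).$$
As a function of the set $\mathbf d_k$, the right side is supermodular and vanishes on the empty set. Its average over sets of a given size is therefore convex in that size. So its average over $L$-sets is at most $(L/N)\dim\tilde V^k_\mu$, and
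$$\mathbb E\,\Delta(\mu)\le\frac LN\sum_k\mathbb E\big[\dim V^k_\mu-\dim(V^k_\mu\cap Z_k)\big].\tag{20}$$

We integrate the sum in (20) in three parts.

- For $\mu\le1$ we have $V^k_\mu=E$. The range $\eta\le\mu\le1$ thus contributes $(1-\eta)K(N-M)$.
- By (16), $\int_1^\infty\dim V^k_\mu\,d\mu=\sum_{j\ne k}\dim Y_j$. Summed over $k$, this has expectation $K(K-1)\big(M+L(1-p)\big)$.
- Since $V^k_\mu\supseteq U_\mu(Z)$ and $\psi_Z(\mu)\ge N(t-\mu)^+$, the subtracted term satisfies
$$\int_1^\infty\sum_k\dim(V^k_\mu\cap Z_k)\,d\mu\ge\int_1^\infty(\psi_Z-\mu\psi_Z')\,d\mu=\psi_Z(1)+2\int_1^\infty\psi_Z\,d\mu\ge Nt(t-1).$$

Now $K(K-1)M-Nt(t-1)=tK(N-M)$. The three parts therefore total at most
$$K(N-M)\Big(1-\eta+t+\frac{(K-1)L}N\Big)=\tau N(K-t).$$
Multiplying by $L/N$ gives (19). $\blacksquare$

## Appendix E: Proof of Theorem 4

The case $K=1$ is trivial, so let $K\ge2$. Inequality (6) follows from (2) and (5), since $b(b+1)\ge t$ and $R^*_{\mathsf{d2d},L}\ge R^*_{\mathsf{cen},L}$.

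For the factor $5/2$, regard $\rho=(1-1/K)R_{\mathsf{d2d},L}/L$ as a convex function of $p\in[1/K,1]$. Lemma 1, convexity and (2) give
$$\rho(p)\le n(1-p),\qquad\rho(1/\nu)\le\nu-1,\qquad\rho(p)\le\frac9{8p}-1.\tag{21}$$
If $n\le2$, the first of these bounds and Lemma 2 with $g=1-p$ finish the proof. Otherwise $\nu\ge2$, and we define
$$G(p)=\max_{2\le y\le\nu}\Big(\frac{3y}2-\frac{y^2p}2-1\Big).$$

We check that $\rho\le G$ on $[1/K,1]$.

- On $[3/(2\nu),\,3/4]$, the choice $y=3/(2p)$ gives $G(p)\ge9/(8p)-1$.
- On $[1/\nu,\,3/(2\nu)]$ take $y=\nu$, and on $[3/4,\,1]$ take $y=2$. By (21), these affine functions are at least $\rho$ at the endpoints. By convexity they are at least $\rho$ in between.
- If $p<1/\nu$, then $\nu=n$, and $y=n$ gives $G(p)-n(1-p)\ge(n/2-1)(1-np)\ge0$.

It remains to verify the hypotheses of Lemma 2 for $g=\frac25G$. We have $G(0)=3\nu/2-1\le\frac52\nu$. Also $G(1)=0$, which gives (3) for $s=1$.

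For $s\ge2$, evaluate $G$ at $p=(1-k/n)/s$ and use $y\le n$. This gives
$$G(p)\le\max_y\frac{y(3s+k-y)}{2s}-1=\frac{(3s+k)^2}{8s}-1.$$
Let $d=s-3k$. Subtracting the last expression from $\frac54\big(s-1+k(k+1)/s\big)$ leaves $(d^2-2d+4k)/(8s)$. This is nonnegative both when $k\ge1$ and when $k=0$ and $d=s\ge2$. Lemma 2 now gives
$$\Big(1-\frac1K\Big)R^*_{\mathsf{d2d},L}\ge\frac25\,LG(p)\ge\frac25\Big(1-\frac1K\Big)R_{\mathsf{d2d},L}.\qquad\blacksquare$$
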